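\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{assump}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\slow}{\underline{\sigma}}
\newcommand{\shigh}{\overline{\sigma}}
\newcommand{\blow}{\underline{b}}
\newcommand{\D}{\mathcal{D}}

\title{A short proof of dimension-free local convergence\\ for reflected Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee and Brown proved that, for a class of reflected Brownian motions in $\Reals^d_+$, a weighted $\ell^1$ distance from stationarity decays at a stretched exponential rate that does not depend on $d$. We give a short, self-contained proof of their theorem, with somewhat better rates. Time is cut into blocks of fixed length. On each block, either the first $k$ coordinates all visit zero, which contracts the distance, or an explicit norm of these coordinates drops by one, up to a small Brownian error. Summing over blocks replaces the stopping times, excursion estimates and auxiliary reflected processes of the original proof.
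\end{abstract}

\section{Introduction}

Let $P$ be a $d\times d$ substochastic matrix with $P^n\to0$, and put $R=I-P^T$. Let $\mu\in\Reals^d$, and let $W$ be a driftless Brownian motion started at $0$ with positive definite covariance matrix $\Sigma$. The reflected Brownian motion $\operatorname{RBM}(\Sigma,\mu,R)$ started at $x\in\Reals^d_+$ is the $\Reals^d_+$-valued process
\begin{equation}\label{eq:rbm}
X(x,t)=x+\mu t+W(t)+RL(x,t),\qquad t\ge0,
\end{equation}
where each $L_i(x,\cdot)$ is continuous and non-decreasing, starts at $0$, and increases only when $X_i(x,\cdot)=0$. We use the same $W$ for all starting points; this is the \emph{synchronous coupling}.

Such processes describe queueing networks in heavy traffic and the gaps in systems of ranked Brownian particles. Harrison and Reiman \cite{HR} showed that \eqref{eq:rbm} has a unique solution, which is adapted to $W$. Harrison and Williams \cite{HW} showed that there is a unique stationary distribution when $R^{-1}\mu<0$. These two facts are needed to state the problem, and they are the only results on RBM that our proof takes from the literature.

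\subsection{Convergence rates for RBM: earlier work}

Exponential ergodicity, with an unspecified rate, is due to Budhiraja and Lee \cite{BL}. Blanchet and Chen \cite{BC} obtained rates explicit in $d$ by showing that synchronously coupled copies approach each other with every \emph{round}, a period during which all coordinates visit zero. Banerjee and Budhiraja \cite{BBu} estimated the number of rounds much more sharply, by means of a dominating normally reflected process, a Lyapunov function and a decomposition into excursions from a small set.

Banerjee and Brown \cite{BBr} discovered that, for a geometrically weighted distance, it is enough to count rounds of the first $k$ coordinates, with $k$ growing in time. This led to their main result, \cite[Theorem 1]{BBr}, which gives rates independent of $d$; see also the survey \cite{survey}. We know of no other proof. Theirs dominates the first $k$ coordinates by a $k$-dimensional RBM, using a comparison theorem of Sarantsev \cite{S}. It then imports the estimate on rounds from \cite{BBu} and stationary tail bounds from \cite{HW}. Deterministic and stationary starting points call for different choices of $k$, and the resulting bounds have to be matched over several time ranges. The second part of \cite{BBr}, on the Symmetric Atlas model, is a separate result that we do not discuss.

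\subsection{Counting boundary visits on fixed time blocks}

We cut time into blocks of a deterministic length and call a block \emph{good} if each of the first $k$ coordinates visits zero in it. For an explicit norm $V$ of these coordinates, we prove the pathwise inequality
\begin{equation}\label{eq:idea}
V(\text{end of block})\le V(\text{start of block})-\ind{\text{the block is not good}}+3\zeta,
\end{equation}
where $\zeta$ measures the oscillation of $W$ on the block. Since $V\ge0$, summing \eqref{eq:idea} bounds the number of blocks that are not good by the initial value of $V$ plus a sum of small i.i.d.\ variables. The lemma behind \eqref{eq:idea} also gives $\E e^{V}\le5$ under stationarity. One estimate therefore covers both kinds of starting point and both sets of assumptions in \cite{BBr}.

Several ingredients are borrowed. The weighted distance and its contraction come from \cite{BBr}, which builds on \cite{BC}; our Lemma \ref{lem:contraction} is their Lemma 1 recast as an affine recursion. The block length and the weights in $V$ are suggested by the parameters of \cite{BBu}. Comparing paths after multiplication by $R^{-1}$ goes back to \cite{HW}. Lemma \ref{lem:block}(i) is an explicit counterpart of \cite[Lemma 4.1]{ABD}, which Atar, Budhiraja and Dupuis sum over fixed blocks to bound the hitting time of a compact set. Trading drift against contraction is also the theme of \cite{QBG}. What we add is Lemma \ref{lem:block}(ii), which turns the drift inequality into the direct count \eqref{eq:idea}.

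\subsection{Generic notation}

Vectors and matrices are compared entry by entry. We write $y|_k$ for the first $k$ coordinates of a vector $y$, and $R|_k$ for the leading $k\times k$ block of a matrix $R$. We put $\|y\|_\infty=\max_i|y_i|$ and, for $\theta\in(0,1)$, $\|y\|_{1,\theta}=\sum_i\theta^i|y_i|$. The random vector $X(\infty)$ has the stationary distribution and is independent of $W$.

\section{Dimension-free local convergence rates}

\subsection{Parameters and assumptions}

The parameters and assumptions are those of \cite{BBr}. Let $\sigma$ be the vector with entries $\sigma_i=\sqrt{\Sigma_{ii}}$. The series $(R|_k)^{-1}=\sum_{n\ge0}(P^T|_k)^n$ shows that
\begin{equation}\label{eq:neumann}
I\le(R|_k)^{-1}\le (R^{-1})|_k,\qquad 1\le k\le d.
\end{equation}
Define
\[
b^{(k)}=-(R|_k)^{-1}\mu|_k,\qquad \blow^{(k)}=\min_{i\le k}b^{(k)}_i,\qquad
a^{(k)}=\max_{i\le k}\frac{\big((R|_k)^{-1}\sigma|_k\big)_i}{b^{(k)}_i},
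\]
the last whenever $\blow^{(k)}>0$.

\begin{assump}\label{as:1}
For constants $\alpha\in(0,1)$, $C,M\ge1$, $b_0,\slow,\shigh>0$, $r^*\ge0$ and an integer $k_0\ge2$, none depending on $d$, we have $d\ge k_0$ and
\begin{itemize}
\item[I.] $(R^{-1})_{ij}\le C\alpha^{j-i}$ whenever $i\le j$;
\item[II.] $(R^{-1})_{ij}\le M$ for all $i,j$;
\item[III.] $\blow^{(k)}\ge b_0k^{-r^*}$ whenever $k_0\le k\le d$;
\item[IV.] $\slow\le\sigma_i\le\shigh$ for all $i$.
\end{itemize}
\end{assump}

\begin{assump}\label{as:2}
Assumption \ref{as:1} holds, and every row sum of $R^{-1}$ is at most $M$.
\end{assump}

Condition III with $k=d$ gives $R^{-1}\mu<0$, so $X(\infty)$ exists. To treat the two assumptions together, set
\[
\gamma=\begin{cases}r^*+1&\text{under Assumption \ref{as:1}},\\ r^*&\text{under Assumption \ref{as:2}},\end{cases}
\qquad\qquad
H_\gamma=k_0^{\gamma}+\sum_{i=k_0}^d i^{\gamma+2}\alpha^{i/8}.
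\]
Then $H_{r^*+1}$ and $H_{r^*}$ are the constants called $L_1$ and $L_2$ in \cite{BBr}. Both are bounded in $d$. Starting points are taken from the sets
\[
\mathcal S(b,B)=\Big\{x\in\Reals^d_+:\ \max_{1\le i\le d}\blow^{(i)}\|x|_i\|_\infty\le B\Big\},\qquad B>0.
\]

\subsection{Main results}

We bound the weighted distance
\[
\D(x,t)=\E\,\|X(x,t)-X(X(\infty),t)\|_{1,\sqrt\alpha}.
\]
It controls local statistics, because the $L^1$-Wasserstein distance between the laws of $X(x,t)|_k$ and $X(\infty)|_k$ is at most $\alpha^{-k/2}\D(x,t)$.

\begin{theorem}\label{thm:main}
Let Assumption \ref{as:1} or Assumption \ref{as:2} hold, with the corresponding $\gamma$. There are $C_0,C_1>0$, depending only on $\alpha,C,M,b_0,\shigh,k_0$, such that for all $B>0$, $x\in\mathcal S(b,B)$ and $t\ge3$,
\[
\D(x,t)\le C_1\Big(H_\gamma+\|x\|_\infty e^{B/\slow^2}\Big)
\exp\bigg\{-C_0\max\bigg(\Big(\frac t{\log t}\Big)^{1/(2\gamma+1)},\ \frac{t}{d^{2\gamma}\log d}\bigg)\bigg\}.
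\]
\end{theorem}

This contains the theorem of Banerjee and Brown.

\begin{cor}[{\cite[Theorem 1]{BBr}}]\label{cor:BB}
There are $C_0,C_1>0$, independent of $d$, $r^*$ and $B$, for which the following holds for all $x\in\mathcal S(b,B)$ and $t\ge3$. Under Assumption \ref{as:1},
\begin{multline*}
\D(x,t)\le C_1\Big(H_{r^*+1}\sqrt{1+t^{1/(4+2r^*)}}+\|x\|_\infty e^{B/\slow^2}\Big)\\
\times\begin{cases}
\exp\{-C_0t^{1/(4+2r^*)}\},& t<d^{4+2r^*},\\
\exp\{-C_0t/d^{3+2r^*}\},& t\ge d^{4+2r^*}.
\end{cases}
\end{multline*}
Under Assumption \ref{as:2},
\begin{multline*}
\D(x,t)\le C_1\Big(H_{r^*}\sqrt{1+t^{1/(1+2r^*)}}+\|x\|_\infty e^{B/\slow^2}\Big)\\
\times\begin{cases}
\exp\{-C_0t^{1/(1+2r^*)}/\log t\},& t<d^{1+2r^*},\\
\exp\{-C_0t/(d^{2r^*}\log d)\},& t\ge d^{1+2r^*}.
\end{cases}
\end{multline*}
\end{cor}

\begin{remark}
In \cite{BBr} the two bounds are asserted for $t\ge C_0'(1+r^*)^{8+4r^*}$ and $t\ge C_0'(1+r^*)^{2+4r^*}$ respectively, and for $d$ above a corresponding threshold. Corollary \ref{cor:BB} shows that one can take $C_0'=3$ and any $d\ge k_0$.
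\end{remark}

\subsection{Applications of Theorem \ref{thm:main}}

\begin{example}[Asymmetric Atlas model]
The gap process of this model satisfies Assumption \ref{as:1} with $r^*=0$ \cite[Example 1]{BBr}. Theorem \ref{thm:main} gives the exponents $(t/\log t)^{1/3}$ and $t/(d^2\log d)$, in place of the exponents $t^{1/4}$ and $t/d^3$ of \cite[Theorem 2]{BBr}.
\end{example}

\begin{example}[Banded routing matrices]
The models of Blanchet--Chen type in \cite[Example 2]{BBr} satisfy Assumption \ref{as:2} with $r^*=0$. Here $\gamma=0$, and we recover the exponent $t/\log(t\wedge d)$ of \cite[Theorem 3]{BBr}.
\end{example}

\section{Proofs: dimension-free local convergence rates}

\subsection{Blocks and boundary visits}

Fix $k\in\{k_0,\dots,d\}$ and define, for $y\in\Reals^d_+$,
\[
G=(R|_k)^{-1},\qquad h=72\,(a^{(k)})^2\log(4k),\qquad v=\frac{h}{a^{(k)}}\,\sigma|_k,\qquad
V(y)=\max_{i\le k}\frac{(G\,y|_k)_i}{(Gv)_i}.
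\]
We write $h_k$ and $V_k$ when $k$ varies. The definition of $a^{(k)}$ gives
\begin{equation}\label{eq:drift}
Gv\le h\,b^{(k)}.
\end{equation}
By \eqref{eq:neumann} and the assumptions, $\slow/\blow^{(k)}\le a^{(k)}\le\shigh Mk^\gamma/b_0$. Also $\log(4k)\le3\log k$. With $A=216\,\shigh^2M^2\max(b_0^{-1},b_0^{-2})$, it follows that
\begin{equation}\label{eq:sizes}
h_k\le Ak^{2\gamma}\log k,\qquad
V_k(y)\le\frac{\blow^{(k)}\|y|_k\|_\infty}{\slow^2},\qquad
\|y|_k\|_\infty\le Ak^{\gamma+2}V_k(y).
\end{equation}
For the second bound, use $V(y)\le\max_{j\le k}y_j/v_j$ and $v_j\ge a^{(k)}\slow$. For the third, use $y|_k\le G\,y|_k\le V(y)Gv$ and $\|Gv\|_\infty\le Mk\|v\|_\infty$.

For $m\ge1$, the $m$th \emph{block} is the interval $[(m-1)h,mh]$. Given $x\in\Reals^d_+$, a block is \emph{good} if each of $X_1(x,\cdot),\dots,X_k(x,\cdot)$ has a zero in it. Let $N_n(x)$ be the number of good blocks among the first $n$. The noise on the blocks is measured by the i.i.d.\ variables
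\[
\zeta_m=\max_{j\le k}\ \max_{0\le s\le h}\frac{|W_j((m-1)h+s)-W_j((m-1)h)|}{v_j}.
\]
The length $h$ was chosen so that
\begin{equation}\label{eq:noise}
\E e^{3\zeta_m}\le e^{1/2}.
\end{equation}
Indeed, let $q=4\log(4k)$. By the reflection principle, $\zeta_m$ is the largest of $2k$ variables, each distributed as the modulus of a centered Gaussian with variance $h\sigma_j^2/v_j^2=1/(18q)$. Bounding the maximum of the exponentials by their sum gives $\E e^{3q\zeta_m}\le4k\,e^{q/4}=e^{q/2}$, and Jensen's inequality yields \eqref{eq:noise}.

\subsection{Monotonicity of the synchronous coupling}

For $x\in\Reals^d_+$, write
\[
\Delta(t)=X(x,t)-X(0,t),\qquad Y(t)=R^{-1}\Delta(t)=R^{-1}x+L(x,t)-L(0,t).
\]
The following fact is classical \cite{KW,KR} and is quoted in \cite{BBr} as well. We include a proof only for completeness.

\begin{lemma}[Monotonicity]\label{lem:mono}
The process $\Delta$ is non-negative and $Y$ is non-increasing.
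\end{lemma}

\begin{proof}
Both $Y$ and $\Delta=Y-P^TY$ are continuous and locally of bounded variation. Let $\nu_i$ be the positive part of the measure $dY_i$, and let $\Delta_i^-=\max(-\Delta_i,0)$. We claim that
\[
d\Delta_i^-\le-\nu_i+\textstyle\sum_jP_{ji}\nu_j .
\]
On $\{\Delta_i>0\}$ we have $X_i(x,\cdot)>0$, so $\nu_i=0=d\Delta_i^-$. On $\{\Delta_i<0\}$ we have $X_i(0,\cdot)>0$, so $dY_i=\nu_i$ and $d\Delta_i^-=-\nu_i+\sum_jP_{ji}\,dY_j$. On $\{\Delta_i=0\}$ both $d\Delta_i$ and $d\Delta_i^-$ vanish, because the Stieltjes measure of a continuous function of bounded variation vanishes on each level set. There $dY_i=\sum_jP_{ji}\,dY_j$, so $\nu_i\le\sum_jP_{ji}\nu_j$. This proves the claim.

Integrating over $[0,t]$ and multiplying by $R^{-1}\ge0$ gives $R^{-1}\Delta^-(t)+\nu([0,t])\le0$. Both terms are non-negative, so both vanish.
\end{proof}

\subsection{Proofs}

Put $\delta=\alpha^{1/4}$, $\beta=\delta^2=\sqrt\alpha$ and $K=(C+M)/(1-\delta)\ge2$. We first show that every good block contracts the weighted distance, up to an error from the coordinates beyond $k$.

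\begin{lemma}[Local contraction]\label{lem:contraction}
For $x\in\Reals^d_+$, $n\ge0$ and $t\ge nh$,
\[
\|X(x,t)-X(0,t)\|_{1,\beta}\le K^2\|x\|_{1,\delta}\Big(e^{-N_n(x)/K}+\delta^{k+1}\ind{k<d}\Big).
\]
\end{lemma}

\begin{proof}
For $\theta\in\{\beta,\delta\}$, conditions I and II give
$\sum_i\theta^{i-j}(R^{-1})_{ij}\le C\sum_{l\ge0}(\alpha/\theta)^l+M\sum_{l\ge1}\theta^l\le K$ for every $j$. Hence
\begin{equation}\label{eq:norm}
\|R^{-1}y\|_{1,\theta}\le K\|y\|_{1,\theta},\qquad y\in\Reals^d.
\end{equation}
By Lemma \ref{lem:mono}, $0\le\Delta\le Y\le R^{-1}x$, and $u=\|Y\|_{1,\beta}$ is non-increasing. Set $\eta=\sum_{i>k}\beta^i(R^{-1}x)_i$. By \eqref{eq:norm},
\[
u(0)\le K\|x\|_{1,\delta},\qquad \eta\le K\|x\|_{1,\delta}\,\delta^{k+1}\ind{k<d}.
\]

Let $[s,s+h]$ be a good block and let $i\le k$. At a zero $\tau$ of $X_i(x,\cdot)$ in this block we have $\Delta_i(\tau)=0$, so
\[
Y_i(s+h)\le Y_i(\tau)=(P^TY(\tau))_i\le(P^TY(s))_i=Y_i(s)-\Delta_i(s).
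\]
For $i>k$ we still have $Y_i(s+h)\le Y_i(s)$. Summing with weights $\beta^i$ and using \eqref{eq:norm},
\[
u(s+h)\le u(s)-\|\Delta(s)\|_{1,\beta}+\eta\le(1-1/K)\,u(s)+\eta.
\]
Thus the non-increasing function $(u-K\eta)^+$ is multiplied by at most $1-1/K\le e^{-1/K}$ across each good block. Therefore $\|\Delta(t)\|_{1,\beta}\le u(t)\le e^{-N_n(x)/K}u(0)+K\eta$.
\end{proof}

The next lemma is the main step. It holds for every continuous path $W$.

\begin{lemma}[One block]\label{lem:block}
Let $x\in\Reals^d_+$ and $\zeta=\zeta_1$.
\begin{itemize}
\item[(i)] $V(X(x,h))\le\max\{V(x)-1+\zeta,\ 2\zeta\}$.
\item[(ii)] If the first block is not good, then $V(x)-1+\zeta\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop $x$ from $X$ and $L$. For a number $c\ge V(x)$, we compare $X|_k$ with an unreflected path $y$ by setting
\[
y(s)=(c-s/h)\,v+W(s)|_k,\qquad f(s)=G\big(X(s)|_k-y(s)\big),\qquad 0\le s\le h.
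\]
The first $k$ rows of \eqref{eq:rbm} give
\[
f(s)=G(x|_k-cv)-s\,\big(b^{(k)}-Gv/h\big)-GU(s)+L(s)|_k,
\]
where $U_i=\sum_{j>k}P_{ji}L_j$ is non-decreasing. By the choice of $c$ and by \eqref{eq:drift},
\begin{equation}\label{eq:f}
f(0)\le0,\quad\text{and $f_i$ is non-increasing on every interval on which $X_i>0$.}
\end{equation}
Moreover $y(h)\le(c-1+\zeta)v$, so
\begin{equation}\label{eq:end}
f_i(h)\le0\quad\Longrightarrow\quad 0\le\big(G\,X(h)|_k\big)_i\le(c-1+\zeta)(Gv)_i.
\end{equation}

For (ii), take $c=V(x)$. Some $X_i$ with $i\le k$ is positive on $[0,h]$. Then $f_i(h)\le0$ by \eqref{eq:f}, and \eqref{eq:end} gives the claim.

For (i), take $c=\max\{V(x),1+\zeta\}$, so that $y\ge0$ on $[0,h]$. By \eqref{eq:end}, it suffices to show that $F_i=\max_{[0,h]}f_i^+$ vanishes for every $i\le k$. Since $R|_kf=X|_k-y$, at any zero $\tau\le h$ of $X_i$ we have
\[
f_i(\tau)=\sum_{j\le k}P_{ji}f_j(\tau)-y_i(\tau)\le\sum_{j\le k}P_{ji}F_j.
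\]
By \eqref{eq:f}, $f_i(s)$ is at most the value of $f_i$ at the last zero of $X_i$ in $[0,s]$, or at most $0$ if there is no such zero. Hence $F_i\le\sum_{j\le k}P_{ji}F_j$, that is, $R|_kF\le0$. Multiplying by $G\ge0$ gives $F\le0$.
\end{proof}

Both probabilistic estimates that we need follow from Lemma \ref{lem:block}.

\begin{lemma}[Boundary visits and stationary moments]\label{lem:moments}
For $x\in\Reals^d_+$ and $n\ge0$,
\[
\E e^{-N_n(x)}\le e^{V(x)-n/2}\qquad\text{and}\qquad \E e^{V(X(\infty))}\le5.
\]
\end{lemma}

\begin{proof}
Write $Z_m=V(X(x,mh))\ge0$. Being pathwise, Lemma \ref{lem:block} applies to every block after a shift of time. Part (i) gives
\begin{equation}\label{eq:lindley}
Z_m\le\max\{Z_{m-1}-1+\zeta_m,\ 2\zeta_m\}.
\end{equation}
The right side never exceeds $Z_{m-1}+3\zeta_m$. If block $m$ is not good, then both entries of the maximum are non-negative by part (ii), and the maximum is at most their sum. So
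\[
Z_m\le Z_{m-1}-\ind{\text{block $m$ is not good}}+3\zeta_m.
\]
Summing gives $0\le V(x)-(n-N_n(x))+3\sum_{m\le n}\zeta_m$. The first claim now follows from \eqref{eq:noise} and independence.

By \eqref{eq:lindley} we also have $e^{Z_m}\le e^{3\zeta_m}(e^{Z_{m-1}-1}+1)$. Since $\zeta_m$ is independent of $Z_{m-1}$, we get $\E e^{Z_m}\le e^{-1/2}\,\E e^{Z_{m-1}}+e^{1/2}$. As $5e^{-1/2}+e^{1/2}<5$, induction gives $\E e^{Z_n}\le e^{V(x)-n/2}+5$. For $T>0$, stationarity and conditioning on $X(\infty)$ then yield
\[
\E\big[T\wedge e^{V(X(\infty))}\big]=\E\big[T\wedge e^{V(X(X(\infty),nh))}\big]\le\E\big[T\wedge\big(e^{V(X(\infty))-n/2}+5\big)\big].
\]
Let $n\to\infty$ by bounded convergence, and then let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k_0\le k\le d$ and $n=\lfloor t/h_k\rfloor$. By Jensen's inequality, Lemma \ref{lem:moments} and $K\ge2$,
\[
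\E e^{-N_n(y)/K}\le e^{(V_k(y)-n/2)/K}\le2e^{V_k(y)/2}e^{-t/(2Kh_k)},\qquad y\in\Reals^d_+.
\]
Put $\varepsilon_k(t)=e^{-t/(2Kh_k)}+\delta^{k+1}\ind{k<d}$. Lemma \ref{lem:contraction} gives
\begin{equation}\label{eq:master}
\E\|X(y,t)-X(0,t)\|_{1,\beta}\le2K^2\,\|y\|_{1,\delta}\,e^{V_k(y)/2}\,\varepsilon_k(t).
\end{equation}
We use this with $y=x$ and, conditionally, with $y=X(\infty)$.

For $x\in\mathcal S(b,B)$ we have $\|x\|_{1,\delta}\le\|x\|_\infty/(1-\delta)$, and $V_k(x)\le B/\slow^2$ by \eqref{eq:sizes}. For the stationary start, let $j\le d$ and $l=j\vee k_0$. By \eqref{eq:sizes} and the inequality $w\le e^{w/2}$, we have $X_j(\infty)\le Al^{\gamma+2}e^{V_l(X(\infty))/2}$. The Cauchy--Schwarz inequality and Lemma \ref{lem:moments}, applied with $l$ and with $k$, give
\[
\E\big[\|X(\infty)\|_{1,\delta}\,e^{V_k(X(\infty))/2}\big]\le5A\sum_{j=1}^d\delta^j(j\vee k_0)^{\gamma+2}\le5Ak_0^3H_\gamma.
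\]
By \eqref{eq:master} and the triangle inequality through $X(0,t)$,
\begin{equation}\label{eq:final}
\D(x,t)\le2K^2\Big(5Ak_0^3H_\gamma+\frac{\|x\|_\infty e^{B/\slow^2}}{1-\delta}\Big)\min_{k_0\le k\le d}\varepsilon_k(t).
\end{equation}

It remains to choose $k$. Let $C_0=\min\{1/(2KA),\log(1/\delta)\}$. The choice $k=d$ gives, by \eqref{eq:sizes},
\[
\varepsilon_d(t)\le\exp\{-C_0t/(d^{2\gamma}\log d)\}.
\]
Next let $z=(t/\log t)^{1/(2\gamma+1)}$, so that $z\le t$. If $z<k_0$, then $\varepsilon_d(t)\le1\le e^{C_0k_0}e^{-C_0z}$. If $z\ge k_0$, take $k=d\wedge\lfloor z\rfloor$. Then $h_k\le Az^{2\gamma}\log t=At/z$, and $k+1>z$ unless $k=d$. Hence $\varepsilon_k(t)\le2e^{-C_0z}$. Inserting these bounds in \eqref{eq:final} proves the theorem, since $\delta$, $K$ and $A$ depend only on $\alpha,C,M,b_0,\shigh$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BB}]
Under Assumption \ref{as:1}, put $m=4+2r^*=2\gamma+2$. Then $d^{2\gamma}\log d\le d^{3+2r^*}$. Since $\log t\le mt^{1/m}$ and $m\le2^{m-1}$, we also have
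\[
(t/\log t)^{1/(m-1)}\ge m^{-1/(m-1)}\,t^{1/m}\ge\tfrac12\,t^{1/m}.
\]
Under Assumption \ref{as:2} we have $\gamma=r^*$, and $(t/\log t)^{1/(1+2r^*)}\ge t^{1/(1+2r^*)}/\log t$ because $\log t\ge1$. The square roots in the statement are at least $1$. All four bounds therefore follow from Theorem \ref{thm:main} after halving $C_0$.
\end{proof}

\end{document}
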